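# Multistage Decoding of Product-Construction Lattices That Are Good for Everything

Claude

*Autonomous unpublished manuscript*

**Abstract.** The product construction of Huang, Narayanan, and Tunali builds a lattice from linear codes over distinct prime fields. Its goodness theorem is strengthened in both performance and complexity. A single sequence of such lattices is shown to be good for packing, covering, and quantization, and to attain the Poltyrev error exponent under multistage decoding. For the same lattices, a multistage decoder using $N^{2+o(1)}$ operations in dimension $N$ is given. It corrects every error up to the asymptotic Minkowski–Hlawka radius, and it attains the Poltyrev exponent at every volume-to-noise ratio of at least $28.4$.

Closer to the Poltyrev limit, covering-good product lattices are obtained whose error probability under polynomial-time multistage decoding is exponentially small. As the limit is approached, the exponent is asymptotically within a factor of four of the best possible. An application to multistage compute-and-forward is included.

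## I. Introduction

In compute-and-forward [3], a relay decodes an integer combination of lattice codewords. The analysis relies on lattices that are good in several senses at once. Erez, Litsyn, and Zamir [4] showed that Construction A over a large prime gives lattices that are good for packing, covering, and mean-squared error (MSE) quantization and that attain the error exponent of Poltyrev [5]. No efficient decoder is known for their ensemble.

To lower the decoding cost, Huang, Narayanan, and Tunali [1] replaced the large prime by a product of small ones. Their main theorem states that the resulting lattices can be good for MSE quantization and Poltyrev-good under multistage decoding. It gives neither an error exponent nor a polynomial bound on complexity. The journal version [2], where the lattices are called Construction $\pi_A$ lattices, retains only the channel coding statement. Both papers leave the Poltyrev exponent aside.

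Efficiently decodable families have since appeared, with weaker guarantees than those of [4]. Polar lattices [7] approach the Poltyrev limit with error probability $e^{-N^\beta}$, $\beta<1/2$, and can simultaneously be good for quantization [8]. Vatedka and Kashyap [9] obtained exponentially small error probability for finite concatenated codebooks. For worst-case noise, polynomial-time decoding is known within a factor $O(\log N)$ of Minkowski's bound [10], within $O(\sqrt{\log N})$ [11], and within $(\log N)^{\varepsilon+o(1)}$ [12].

In this paper, we show that the product construction attains all the properties in [4] under multistage decoding, and we give a fast decoder for the same lattices. To our knowledge, these are the first lattices decoded in polynomial time up to the Minkowski–Hlawka radius. They also appear to be the first to attain the Poltyrev exponent in polynomial time over any range of noise levels.

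Our first-level code is a generalized concatenated code [13], list decoded in the manner of Guruswami and Rudra [14]. Its inner codes are independent and random, as in Thommesen [15], [16]. Combining Thommesen's ensemble with list decoding is an idea of Guruswami and Indyk [17], who applied it to binary codes of very low rate.

The Euclidean metric is more favorable to this idea. Noise of unit power has power above $s$ in at most a fraction $1/s$ of the blocks. Giving redundancy $1/s$ to the outer code at scale $s$ costs a factor $\exp\int_1^\infty s^{-2}ds=e$ in squared radius. Decoding to half the minimum distance can afford a factor $4>e$. Moreover, this same redundancy profile meets the Minkowski–Hlawka bound on every set of blocks. Covering requires a separate argument, based on Gaussian concentration at many scales.

### A. Organization

Section II defines the notions of goodness. Section III recalls the product construction and collects the component codes. Section IV presents the lattices, their decoder, and the main theorems. Section V treats compute-and-forward, and Section VI concludes. The longer proofs are in the appendices.

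### B. Notations

Logarithms are natural. The Euclidean norm is $\|\cdot\|$ and the Hamming weight is $\mathrm{wt}$. The unit ball in $\mathbb R^d$ has volume $V_d$. The dual of a lattice $\Lambda$ is $\Lambda^\vee$. Complexity counts arithmetic operations on real numbers and finite field elements.

## II. Problem Statement

A point $\mathbf x$ of a lattice $\Lambda\subset\mathbb R^N$ is to be recovered from $\mathbf y=\mathbf x+\mathbf z$. When $\mathbf z\sim\mathcal N(0,\nu\mathbf I)$, the volume-to-noise ratio (VNR) is
$$\mu=\frac{\mathrm{Vol}(\Lambda)^{2/N}}{2\pi e\nu}.$$
A sequence of lattices and decoders *attains the exponent* $E$ if its error probability is at most $e^{-N(E-o(1))}$. It is *Poltyrev-good* if the error probability vanishes for every $\mu>1$.

For $\mu\ge1$, the sphere-packing and Poltyrev exponents are
$$E_{sp}(\mu)=\frac{\mu-1-\ln\mu}{2},\qquad 
E_P(\mu)=\begin{cases}E_{sp}(\mu),&\mu\le2,\\ \frac12\ln(e\mu/4),&2\le\mu\le4,\\ \mu/8,&\mu\ge4.\end{cases}$$
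No sequence exceeds $E_{sp}$, and random lattices attain $E_P\le E_{sp}$ under exhaustive decoding [5]. Both $E_{sp}(\mu)/\mu$ and $E_P(\mu)/\mu$ are nondecreasing.

Let $r_{\rm eff}=(\mathrm{Vol}(\Lambda)/V_N)^{1/N}$, and let $r_{\rm pack}$ and $r_{\rm cov}$ be the packing and covering radii. Following [4], a sequence is *good for packing* if $\liminf r_{\rm pack}/r_{\rm eff}\ge1/2$, which is the Minkowski–Hlawka bound. It is *good for covering* if $r_{\rm cov}/r_{\rm eff}\to1$.

The normalized second moment is at most $(r_{\rm cov}/r_{\rm eff})^2/(NV_N^{2/N})$, and $NV_N^{2/N}\to2\pi e$. Hence goodness for covering implies goodness for MSE quantization.

## III. Preliminaries

### A. Lattices

Let $p_1,\dots,p_L$ be distinct primes, let $q_l=p_1\cdots p_l$, and let $C^l\subseteq\mathbb F_{p_l}^N$ be linear codes. The product construction [1] gives
$$\Lambda=\{\mathbf x\in\mathbb Z^N:\ \mathbf x\bmod p_l\in C^l\text{ for all }l\}.$$
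Stage $l$ of a *multistage decoder* estimates $\mathbf x\bmod p_l$ from $\mathbf y$ and the earlier estimates, using only the code $C^l$. A final step rounds $\mathbf y$ to the decoded coset of $q_L\mathbb Z^N$.

We use two standard estimates. For $\mathbf z\sim\mathcal N(0,\nu\mathbf I_d)$ and $s\ge1$,
$$\mathbb P(\|\mathbf z\|^2\ge sd\nu)\le e^{-dE_{sp}(s)}.\tag{1}$$
Placing a unit cube around each integer point and using $V_d\le(2\pi e/d)^{d/2}$ shows that every ball $\mathcal B\subset\mathbb R^d$ of radius $t\sqrt d$ satisfies
$$|\mathcal B\cap\mathbb Z^d|\le(2\pi e)^{d/2}(t+\tfrac12)^d.\tag{2}$$

### B. Component Codes

**Lemma 1** (Zyablov and Pinsker [18]). *Let $\mathbf G:\mathbb F_p^g\to\mathbb F_p^m$ be a uniformly random linear map and let $\mathcal A\subseteq\mathbb F_p^m$. The probability that more than $p^b$ vectors are mapped into $\mathcal A$ is at most $(p^{g-m}|\mathcal A|)^b$.*

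*Proof.* Such a set of vectors contains $b$ linearly independent ones. The images of any fixed independent $b$-tuple are independent and uniform. Take a union bound. ∎

The next two lemmas are variants of known results on expander-based codes [19]–[21]. Appendix B proves them in the form needed here.

**Lemma 2.** *There is an absolute constant $\delta_0>0$ with the following property. Let $p$ be prime, $1/N\le\delta\le\delta_0$, and $r=\lceil\delta^{0.99}N\rceil$. One can sample in polynomial time an $r\times N$ matrix over $\mathbb F_p$ that has $\lfloor N/r\rfloor$ disjoint invertible $r\times r$ submatrices. With probability $1-O(N^{-2})$, its kernel can be decoded from $\delta N$ errors in $O(prN)$ operations.*

**Lemma 3.** *Fix a prime $p$, $\zeta\in(0,1)$, and $\ell\ge1$. There are arbitrarily large $k$ with the following property. For every fixed $\rho\in(0,1-\zeta]$ and all large $n$, one can sample in polynomial time an $\mathbb F_p$-linear code $O\subseteq(\mathbb F_p^k)^n$ such that, with probability $1-O(n^{-2})$:*

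- **(O1)** $|O|\ge p^{k(1-\rho-\zeta)n}$.
- **(O2)** *Every nonzero codeword has at least $\rho n+1$ nonzero symbols.*
- **(O3)** *Given sets $S_1,\dots,S_n$ of size at most $\ell$, only $O(1)$ codewords $\mathbf w$ satisfy $w_i\in S_i$ for all but at most $\rho n$ indices. They can be listed deterministically in $O(n^2\log n)$ operations.*

### C. The Redundancy Profile

For $s\ge1$, let $\Psi(s)=\min\{E_{sp}(s),es/8\}$. For a target exponent $E>0$, define
$$s(a)=\Psi^{-1}(E/a)\quad(0<a\le1),\qquad \mu^*(E)=\exp\int_0^1\ln s(a)\,da.$$
Here $s(a)$ will be the scale at which the outer redundancy equals $a$. A change of variables gives
$$\int_0^\alpha\ln s(a)\,da=\alpha\ln\mu^*(E/\alpha).\tag{3}$$

**Lemma 4.**

1. *$\mu^*(E)\ge8E$, with equality for $E\ge3.55$.*
2. *$E_P^{-1}(E)\le\mu^*(E)\le e\,E_P^{-1}(E)$.*
3. *$\ln\mu^*(E)=(4+o(1))\sqrt E$ as $E\to0$.*

*Proof.* We have $\Psi^{-1}(x)=\max\{E_{sp}^{-1}(x),8x/e\}$. The second term is the larger one for $x\ge3.55$, because $E_{sp}(28.4/e)>3.55$ and $E_{sp}(s)/s$ increases. Integration proves 1).

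For 2), let $g(a)=a\ln E_P^{-1}(E/a)$ and $x=E/a$. On the three ranges of $E_P$, respectively,
$$g'(a)\le\ln E_{sp}^{-1}(x),\qquad g'(a)=\ln\frac4e<\ln 2\le\ln E_{sp}^{-1}(x),\qquad g'(a)=\ln\frac{8x}{e}.$$
Thus $g'(a)\le\ln s(a)$. Since $g(0+)=0$, the lower bound follows. As $\Psi(s)/s$ is nondecreasing, $s(a)\le s(1)/a$, so $\mu^*(E)\le e\,s(1)$. The upper bound follows from $\Psi\ge E_P$.

For 3), note that $\ln\Psi^{-1}(x)\sim2\sqrt x$ as $x\to0$ and that $\ln\Psi^{-1}(x)=O(\sqrt x)$ on $(0,\infty)$. Apply dominated convergence. ∎

## IV. Proposed Lattices and Their Goodness

### A. Construction

Fix $E>0$ and a large prime $p_1=p$. The reference noise variance is $\eta^2=p$. Put
$$\zeta=p^{-10},\qquad \ell=p^{\lceil2\eta\ln p\rceil},\qquad \kappa=\frac{2\ln p}{p}.$$
Choose $k\ge p^{10}$ by Lemma 3. Divide the $N=nm$ coordinates into $n$ blocks of constant length $m=pk$. Write $\|\mathbf y\|_*$ for the distance from $\mathbf y$ to the nearest vector with entries in $p\mathbb Z$.

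*1) Outer codes.* For $0\le j<p$, let
$$\tau_j=\frac{e^{j\kappa-4/\eta}}{2\pi e\eta^2},$$
and let $j_0$ be the first index with $\tau_{j_0}\ge s(1-\zeta)$. Choose codes $O_j\subseteq(\mathbb F_p^k)^n$ as follows.

| Index | $\rho_j$ | $O_j$ |
|---|---|---|
| $j<j_0$ | $1$ | zero code |
| $j=j_0$ | $1-\zeta$ | repetition code |
| $j>j_0$ | $\max\{E/\Psi(\tau_j),\,1/\eta\}$ | code of Lemma 3 |

Each $O_j$ satisfies (O1)–(O3) with $\rho=\rho_j$. For the repetition code, at most $\ell/\zeta$ symbols lie in $\zeta n$ or more of the sets $S_i$. Also,
$$\rho_j\Psi(\tau_j)\ge E\qquad(j\ge j_0).\tag{4}$$
Let $\mathcal O=O_0\times\dots\times O_{p-1}$. The $i$th block of $\mathbf w\in\mathcal O$ is $\mathbf w_i=(w_i^0,\dots,w_i^{p-1})\in\mathbb F_p^m$.

*2) First level.* Call $\mathbf G\in\mathbb F_p^{m\times m}$ *admissible* if it is invertible and the following holds for all $j\ge j_0$ and $\mathbf y\in\mathbb Z^m$. At most $\ell$ vectors $\mathbf w\in\mathbb F_p^m$ with $w^0=\dots=w^{j-1}=0$ satisfy
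$$\|\mathbf y-\mathbf G\mathbf w\|_*\le\sqrt m\,(\eta\sqrt{\tau_j}+\tfrac12).$$
Draw independent uniform admissible matrices $\mathbf G_1,\dots,\mathbf G_n$ and set
$$C^1=\{(\mathbf G_1\mathbf w_1,\dots,\mathbf G_n\mathbf w_n):\mathbf w\in\mathcal O\}.$$

*3) Higher levels.* Let $p_2<p_3<\cdots$ be the primes other than $p$, and put
$$\delta_l=8\mu^*(E)\eta^2/q_{l-1}^2.$$
Let $L$ be the first index with $\delta_{L+1}N<1$. For $2\le l\le L$, let $C^l$ be the code of Lemma 2 over $\mathbb F_{p_l}$ with parameter $\delta_l$, and let $r_l$ be its redundancy.

### B. Multistage Decoding

Stage 1 keeps a list of candidates for $(\mathbf w^0,\dots,\mathbf w^{j-1})$. It starts at $j=j_0$ with the zero candidate.

For each candidate and each block $i$, it finds all completions $\mathbf w_i$ with $\|\mathbf y_i-\mathbf G_i\mathbf w_i\|_*^2\le m\eta^2\tau_j$ and collects their $j$th components in a set $S_i$. Rounding $\mathbf y_i$ to an integer vector and using admissibility shows that $|S_i|\le\ell$. The candidate is extended by every codeword of $O_j$ returned by (O3). After $j=p-1$, the stage outputs the listed codeword $\mathbf c\in C^1$ that minimizes $\|\mathbf y-\mathbf c\|_*$.

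Stage $l\ge2$ rounds $\mathbf y$ to the known coset of $q_{l-1}\mathbb Z^N$, reduces the result modulo $p_l$, and applies the decoder of Lemma 2.

We call this the *fast* decoder. The *exhaustive* multistage decoder differs only in that stage 1 minimizes over all of $C^1$.

### C. Main Results

**Theorem 1.** *There is a sequence of product-construction lattices, using primes at most $(\frac12+o(1))\ln N$, with the following properties.*

1. *It is good for packing, covering, and MSE quantization.*
2. *The exhaustive multistage decoder attains $E_P(\mu)$ at every VNR $\mu>1$.*
3. *The fast multistage decoder uses $N^{2+o(1)}$ operations and corrects every noise vector of norm at most $(\frac12-o(1))r_{\rm eff}$.*
4. *The fast decoder attains $\min\{E_P(\mu),E_{sp}(\mu/e)\}$ at every $\mu>e$. This equals $E_P(\mu)$ for all $\mu\ge28.4$.*

The next theorem carries fast decoding down to the Poltyrev limit.

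**Theorem 2.** *Fix $E>\varepsilon>0$ and a sufficiently large prime $p$. The lattice of Section IV-A can be sampled in polynomial time. With probability tending to one as $n\to\infty$, the following hold.*

1. *Its VNR at noise variance $\eta^2$ is at most $(1+\varepsilon)\mu^*(E)$, and $r_{\rm cov}\le(1+\varepsilon)r_{\rm eff}$.*
2. *The fast decoder is deterministic and uses $O(N^2\log N)$ operations.*
3. *Its error probability at variance $\eta^2$ is at most $e^{-N(E-\varepsilon)}$, and it corrects every $\mathbf z$ with $\|\mathbf z\|^2\le2(E-\varepsilon)N\eta^2$.*

*Proof.* Both theorems are proved in Appendix A. ∎

**Remark 1.** Letting $\varepsilon\to0$ slowly gives a covering-good sequence that attains the exponent $E$ at VNR $\mu^*(E)$ in polynomial time. By Lemma 4, $E\sim(\ln\mu)^2/16$ near the Poltyrev limit, whereas $E_{sp}(\mu)\sim(\ln\mu)^2/4$. Letting $E\to0$ as well gives the goodness theorem of [1], with covering in place of quantization and with a polynomial-time decoder.

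**Remark 2.** The size of the primes is optimal. Since $q_L\mathbb Z^N\subseteq\Lambda\subseteq\mathbb Z^N$, goodness for packing forces $q_L=\Omega(\sqrt N)$. By the prime number theorem, some $p_l$ is then at least $(\frac12-o(1))\ln N$.

### D. Comparison with Other Efficiently Decodable Lattices

The radius in Theorem 1 removes the unbounded losses in [10]–[12] and matches, to first order, the best known packing radius of any lattice. Compared with polar lattices [7], [8], Theorem 2 gives an exponentially small error probability and a worst-case covering guarantee.

Those families have advantages that ours lacks. They are constructed deterministically, and polar lattices have quasi-linear decoders and efficient quantizers. Our covering bound comes with no efficient quantizer, and our constants are far too large for practical use.

## V. Lattice-Based Multistage Compute-and-Forward

### A. Main Result

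A relay observes $\mathbf y=\sum_{i=1}^Kh_i\mathbf x_i+\mathbf z$, where the gains $h_i$ are real, $\|\mathbf x_i\|^2\le NP$, and $\mathbf z\sim\mathcal N(0,\mathbf I)$. It wants the linear combination of the messages with coefficients $\mathbf a\in\mathbb Z^K\setminus\{\mathbf 0\}$. The computation rate of [3] is
$$R(\mathbf h,\mathbf a)=\tfrac12\ln^+\frac{P}{\sigma_{eq}^2},\qquad \sigma_{eq}^2=\min_\beta\left(\beta^2+P\|\beta\mathbf h-\mathbf a\|^2\right).$$

**Theorem 3.** *Fix $K$, $P$, $R>0$, and $E>\varepsilon>0$. For infinitely many $N$ there is a nested product-construction lattice code of rate at least $R$ with the following property. Whenever*
$$R(\mathbf h,\mathbf a)\ge R+\tfrac12\ln\mu^*(E)+\varepsilon,$$
*the relay recovers its combination by multistage decoding in $O(N^2\log N)$ operations, with error probability at most $e^{-N(E-\varepsilon)}$.*

At a small rate gap $\Delta$, the exponent is about $\Delta^2/4$. The bound in [9] is of order $\Delta^3$, although that scheme also has efficient encoders. Here, as in [1], the transmitters quantize exactly to the coarse lattice.

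### B. Proof of the Main Result

We use the conventions and results of Appendix A. Choose $j_1>j_0$. Obtain $\Lambda_f$ by replacing $O_{j_1}$ with the repetition code and setting $\rho_{j_1}=1-\zeta$. Raising one $\rho_j$ preserves (4) and Lemma 5, so the decoding analysis is unchanged.

Obtain $\Lambda_c\subset\Lambda_f$ by further replacing every $O_j$, $j<j_1$, with the zero code. The message space $\Lambda_f/\Lambda_c\cong\prod_{j<j_1}O_j$ is a vector space over $\mathbb F_p$.

Increasing $j_1$ by one changes $\kappa\sum_j\rho_j$ for $\Lambda_c$ by at most $2\kappa=o(1)$. We may therefore choose $j_1$ so that the VNR of $\Lambda_c$ is $\mu_0+o(1)$, where $\mu_0=\mu^*(E)e^{2R+\varepsilon}$. The rate is then $R+\varepsilon/2+o(1)$. By Proposition 7, $r_{\rm cov}(\Lambda_c)^2=(1+o(1))\mu_0N\eta^2$.

Let $\gamma=\sqrt{NP}/r_{\rm cov}(\Lambda_c)$. User $i$ represents its message by $\mathbf t_i\in\Lambda_f$ and sends $\mathbf x_i=\gamma((\mathbf t_i-\mathbf u_i)\bmod\Lambda_c)$, with independent uniform dithers $\mathbf u_i$. With the optimal $\beta$, the relay forms
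$$\frac\beta\gamma\mathbf y+\sum_ia_i\mathbf u_i=\mathbf x+\frac1\gamma\Big(\beta\mathbf z+\sum_i(\beta h_i-a_i)\mathbf x_i\Big),\qquad \mathbf x\in\sum_ia_i\mathbf t_i+\Lambda_c.$$

We compare this noise with Gaussian noise as in [6]. The density of $\mathbf x_i$ is at most $(2\pi eP)^{-N/2}e^{o(1)N}$ and is supported in the ball of radius $\sqrt{NP}$. It is therefore at most $e^{o(1)N}$ times the $\mathcal N(0,P\mathbf I)$ density.

Hence the law of the effective noise is at most $e^{o(1)N}$ times a Gaussian law of variance
$$\sigma_{eq}^2/\gamma^2=(1+o(1))\mu_0\eta^2e^{-2R(\mathbf h,\mathbf a)}\le\eta^2.$$
The region (Z1)–(Z3) of Appendix A is star-shaped, so the Gaussian bound at variance $\eta^2$ applies. The fast decoder recovers $\mathbf x$ except with probability $e^{-N(E-o(1))}$. The class of $\mathbf x$ modulo $\Lambda_c$ is the desired combination. ∎

## VI. Conclusions

The product construction has been shown to give lattices that are good for packing, covering, and quantization and that attain the Poltyrev exponent under multistage decoding. Polynomial-time decoding reaches the Minkowski–Hlawka radius, and it reaches the Poltyrev exponent for $\mu\ge28.4$. For smaller $\mu$, a loss of at most a factor $e$ in VNR remains. Removing this loss, derandomizing the construction, and finding an efficient quantizer are left open.

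## Appendix A: Proof of Theorems 1 and 2

Throughout, $E$ is fixed, $p$ is large, and $N$ is large in terms of $p$. The symbol $o(1)$ denotes a quantity that tends to zero as $p\to\infty$. We write $\mu^*=\mu^*(E)$.

The component codes have their stated properties with probability tending to one, and we fix them. The remaining randomness is in the matrices $\mathbf G_i$.

### A. The Ensemble and Its Volume

By (2), the ball in the definition of admissibility contains at most
$$(2\pi e\eta^2\tau_j)^{m/2}e^{m/\eta}=p^{jk}e^{-m/\eta}$$
residues modulo $p$. Apply Lemma 1 with $g=m-jk$ and $b=\lceil2\eta\ln p\rceil$. A uniform matrix violates the list condition for a given $j$ and $\mathbf y\bmod p$ with probability at most $p^{-2m}$. It is singular with probability at most $1/(p-1)$. So it is admissible with probability at least $1/2$, and admissible matrices can be drawn by rejection.

We analyze independent uniform matrices *without* conditioning on admissibility. Call an event *negligible* if its probability under this law is $O(e^{-Np^{-9}})$. Conditioning multiplies probabilities by at most $2^n\le e^{Np^{-10}}$. Negligible events therefore have vanishing probability in the actual ensemble.

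Every prime below $p_l$ divides $q_{l-1}$, so $p_l=O(\ln q_{l-1})$. Since $q_{L-1}^2\le8\mu^*pN$, the prime number theorem gives $\limsup_N p_L/\ln N\le1/2$.

Also $r_l=O(Np\,q_{l-1}^{-1.98})$, with a constant depending only on $E$, and $q_l\ge2q_{l-1}$. Put $I_l=\lfloor N/r_l\rfloor$. For every $u\ge p$, summing over $2\le l\le L$ gives
$$\sum_{q_{l-1}\ge u}r_lp_l\le Nu^{-0.9},\qquad \sum_{q_{l-1}<u}\frac{q_l^2}{I_l}\le\eta^2u^{0.1}.\tag{5}$$

For a nonempty set $T$ of blocks, write $\alpha=|T|/n$ and $d=m|T|$. Let $A_T$ count the words of $\mathcal O$ whose set of nonzero blocks is exactly $T$. By (O2) and the Singleton bound,
$$A_T\le\prod_jp^{k(|T|-\rho_jn)^+}=p^d\exp\Big(-\frac N2\,\kappa\sum_j\min\{\alpha,\rho_j\}\Big).\tag{6}$$
With $M=p^{k\sum_j(1-\rho_j)}$, the same bound and (O1) give
$$A_T\le M^{|T|},\qquad p^{-\zeta N}M^n\le|\mathcal O|\le M^n.\tag{7}$$

**Lemma 5.** *We have $\kappa\sum_j\rho_j=\ln(2\pi e\eta^2\mu^*)+o(1)$. Moreover, $A_T=0$ unless $\alpha>1/\eta$, and*
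$$A_T\le p^d(2\pi e\eta^2\mu_T)^{-d/2},\qquad\text{where }\mu_T=\mu^*(E/\alpha).$$

*Proof.* Every $\rho_j$ is at least $1/\eta$, so (O2) gives the restriction on $\alpha$. Let $J(a)=|\{j:\rho_j>a\}|$, so that $\sum_j\min\{\alpha,\rho_j\}=\int_0^\alpha J(a)\,da$. Define $\tilde s(a)$ by $\kappa J(a)=\ln(2\pi e\eta^2\tilde s(a))$.

For $a<1/\eta$ we have $J(a)=p$, so $\tilde s(a)=p/(2\pi e)$. By (3) and Lemma 4,
$$\int_0^{1/\eta}\ln s(a)\,da=\frac{\ln(8E\eta)}{\eta}\le\int_0^{1/\eta}\ln\tilde s(a)\,da=o(1).$$

Now let $1/\eta\le a<1$. Then $s(a)\le8E\eta/e\le p/(2\pi e)$, and every $j$ with $\tau_j<s(a)$ has $\rho_j>a$. Conversely, $\rho_j>a$ forces $j=j_0$ or $\tau_j<s(\min\{a,1-\zeta\})$. Therefore
$$s(a)\le\tilde s(a)\le s(\min\{a,1-\zeta\})\,e^{4/\eta+2\kappa}.$$
Integrating over $(0,1)$ gives the first claim. Integrating the lower bounds over $(0,\alpha)$ and using (3) and (6) gives the bound on $A_T$. ∎

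For admissible matrices, $\mathrm{Vol}(\Lambda)=p^N|\mathcal O|^{-1}\prod_{l\ge2}p_l^{r_l}$. By (5), (7), and Lemma 5, the VNR at variance $\eta^2$ is $\mu^*+o(1)$. Thus
$$r_{\rm eff}^2=(1+o(1))\mu^*N\eta^2.\tag{8}$$

### B. Error Probability

For each word $\mathbf w$ counted by $A_T$, take all $\mathbf v\in\mathbb Z^N$ that vanish outside $T$ and satisfy $\mathbf v_i\equiv\mathbf G_i\mathbf w_i\pmod p$ on $T$. Let $\mathcal V_T$ be the resulting multiset. Consider three conditions on the noise.

- **(Z1)** For each $j\ge j_0$, at most $\rho_jn$ blocks have $\|\mathbf z_i\|^2>m\eta^2\tau_j$.
- **(Z2)** $\|\mathbf z-\mathbf v\|>\|\mathbf z\|$ for all $T\ne\emptyset$ and $\mathbf v\in\mathcal V_T$.
- **(Z3)** $\|\mathbf z\|^2\le2\mu^*N\eta^2$.

Each condition defines a region that is star-shaped about the origin.

Under (Z1), the transmitted word stays in the list throughout stage 1. Under (Z2), it is the unique minimizer of $\|\mathbf y-\mathbf c\|_*$ over $C^1$. Indeed, if a competitor differs from it on the blocks $T$, the other blocks contribute equally to both distances. A competitor that is at least as close then yields a vector of $\mathcal V_T$ violating (Z2).

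A coordinate rounded wrongly at stage $l$ has noise of magnitude at least $q_{l-1}/2$. Under (Z3) there are at most $\delta_lN$ such coordinates. So every later stage succeeds, and the final rounding is exact.

Thus (Z2) and (Z3) suffice for the exhaustive decoder, and all three conditions suffice for the fast decoder.

**Proposition 6.** *Fix $c>0$ and let $\nu=c\eta^2$. Outside a negligible event, (Z2) holds whenever $\|\mathbf z\|^2\le2EN\eta^2e^{-4/\eta}$, and for $\mathbf z\sim\mathcal N(0,\nu\mathbf I)$,*
$$\mathbb P(\text{(Z2) fails})\le\exp\Big(-N\Big[\inf_{0<\alpha\le1}\alpha E_P\big(\mu^*(E/\alpha)/c\big)-o(1)\Big]\Big).$$
*Here $E_P$ is taken to be zero on $(0,1)$.*

*Proof.* Fix $T$ and restrict all vectors to its $d$ coordinates. For a word counted by $A_T$, the vector $(\mathbf G_i\mathbf w_i)_{i\in T}$ is uniform. By Lemma 5, every $f\ge0$ satisfies
$$\mathbb E\sum_{\mathbf v\in\mathcal V_T}f(\mathbf v)\le(2\pi e\eta^2\mu_T)^{-d/2}\sum_{\mathbf v\in\mathbb Z^d}f(\mathbf v).\tag{9}$$

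Let $R_T^2=d\eta^2\mu_Te^{-4/\eta}$, and call $\mathbf v\in\mathcal V_T$ *short* if $\|\mathbf v\|\le R_T$. By (2) and (9), the expected number of short vectors is at most $e^{-d/\eta}\le e^{-N/p}$. There are fewer than $2^n$ sets $T$, so the existence of any short vector is negligible. Lemma 4 gives $R_T^2\ge8EN\eta^2e^{-4/\eta}$, which proves the first claim.

Let $P_T$ be the probability, over the noise, that some $\mathbf v\in\mathcal V_T$ violates (Z2). Put $s=\mu_T/c$. We use the inequality $\sum_{a\in\mathbb Z}e^{-(a-x)^2/2\sigma^2}\le1+\sqrt{2\pi\sigma^2}$.

*Case $1\le s\le4$.* For $0\le\varrho\le1$, Gallager's bound [22] gives
$$P_T\le\mathbb E_{\mathbf z}\Big(\sum_{\mathbf v\in\mathcal V_T}\exp\frac{\|\mathbf z\|^2-\|\mathbf z-\mathbf v\|^2}{2\nu(1+\varrho)}\Big)^{\varrho}.$$
By Jensen's inequality, (9), and a Gaussian integral,
$$\mathbb EP_T\le\left(\frac{1+\sqrt{2\pi\nu(1+\varrho)}}{\sqrt{2\pi e\nu s}}\right)^{\varrho d}(1+\varrho)^{d/2}.$$
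With $\varrho=\min\{s-1,1\}$, this is at most $e^{-d(E_P(s)-o(1))}$.

*Case $s\ge4$.* The pairwise error probability is at most $e^{-\|\mathbf v\|^2/8\nu}$. If there are no short vectors, then
$$P_T\le\exp\Big(-R_T^2\Big(\frac1{8\nu}-\frac1{2\nu s}\Big)\Big)\sum_{\mathbf v\in\mathcal V_T}e^{-\|\mathbf v\|^2/2\nu s}.$$
By (9), the last sum has expectation at most $e^{-d/2+d/\eta}$. So the right side has expectation at most $\exp(-d(e^{-4/\eta}s/8-1/\eta))$.

The case $s<1$ is trivial. Sum the bounds over $T$ and apply Markov's inequality with the factor $e^{N/\eta}$. ∎

### C. Goodness for Covering

**Proposition 7.** *Keep the higher levels of Section IV-A. Suppose that the outer codes satisfy (O1) and (O2) with parameters $\rho_j$, and that one of them is the repetition code with $\rho_j=1-\zeta$. Suppose also that $\kappa\sum_j\rho_j=\ln(2\pi e\eta^2\mu_0)+o(1)$ for a constant $\mu_0>1$. Then, outside a negligible event,*
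$$r_{\rm cov}(\Lambda)^2\le(1+o(1))\mu_0N\eta^2.$$

*Proof.* Replace that repetition code by the zero code. This gives an outer code $\mathcal O'$, which still satisfies (7), and a sublattice $\Lambda'\subseteq\Lambda$. Let $\Lambda'_l$ be the lattice defined by the first $l$ levels of $\Lambda'$. We show that $\Lambda'$ covers almost all of space, and then use the repetition code to cover the rest.

For a lattice $\Gamma$, let $g_\sigma$ be the $\mathcal N(0,\sigma^2\mathbf I)$ density and put
$$\Theta_\Gamma(\sigma^2)=\mathrm{Vol}(\Gamma)\sum_{\mathbf v\in\Gamma}g_\sigma(\mathbf v)=\sum_{\mathbf w\in\Gamma^\vee}e^{-2\pi^2\sigma^2\|\mathbf w\|^2}.$$
The equality is Poisson summation, which also shows that no coset of a lattice has more Gaussian mass than the lattice itself. In particular, a Gaussian of variance $\sigma^2$ with any center gives a $\Gamma$-periodic set probability at most $\Theta_\Gamma(\sigma^2)$ times its density. The function $\Theta_\Gamma$ is nonincreasing.

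*Step 1: Two averages.* Let $W=(p^N/|\mathcal O'|)^{1/n}$, so that $W^{2/m}=2\pi e\eta^2(\mu_0+o(1))$. All first-level codewords have equally many preimages in $\mathcal O'$. Sorting these by support and using (7) gives, for $f\ge0$ on $\mathbb R^m$,
$$\mathbb E\Big[\mathrm{Vol}(\Lambda'_1)\sum_{\mathbf v\in\Lambda'_1}\prod_if(\mathbf v_i)\Big]\le\Big(W\sum_{\mathbf v\in p\mathbb Z^m}f(\mathbf v)+p^{\zeta m}\sum_{\mathbf v\in\mathbb Z^m}f(\mathbf v)\Big)^n.\tag{10}$$

First let $f$ be the Gaussian density of variance $3\mu_0\eta^2$. The first term on the right is $(e/3+o(1))^{m/2}\le1$. The second is at most $p^{\zeta m}(1+e^{-p})^m$ by Poisson summation. Thus (10) is at most $e^{Np^{-9}}$. Outside a negligible event,
$$\ln\Theta_{\Lambda'_1}(3\mu_0\eta^2)\le Np^{-8}.\tag{11}$$

Next let $\mathcal B\subset\mathbb R^m$ be the centered closed ball of volume $W$. Its radius satisfies $R_0^2=(1+o(1))\mu_0m\eta^2$. Take
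$$f(\mathbf v)=W^{-2}\,\mathrm{vol}(\mathcal B\cap(\mathcal B+\mathbf v)).$$
The intersection, if nonempty, lies in a ball of squared radius $R_0^2-\|\mathbf v\|^2/4$. Hence $Wf(\mathbf v)\le e^{-m\|\mathbf v\|^2/8R_0^2}$. The cube argument for (2) gives $\sum_{\mathbb Z^m}f\le(1+\sqrt m/2R_0)^m$.

Both terms in (10) are therefore at most $e^{m/\eta}$. Outside a negligible event, the bracketed quantity in (10) is at most $e^{3N/\eta}$.

Apply Cauchy–Schwarz to the number of translates $\mathbf v+\mathcal B^n$, $\mathbf v\in\Lambda_1'$, that contain a point. It shows that the density of $\Lambda'_1+\mathcal B^n$ is at least the reciprocal of that bracketed quantity. By (5), $[\Lambda'_1:\Lambda']\le e^{N/\eta}$. Hence
$$\Lambda'+\mathcal B^n\ \text{ has density at least }e^{-4N/\eta}.\tag{12}$$

*Step 2: A bound at every scale.* We claim that
$$\ln\Theta_{\Lambda'}(\eta^2u^{0.3})\le2Nu^{-0.9}\qquad\text{for }u\in\{p,p^2,p^4,p^8,\dots\}.\tag{13}$$

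The dual of $\Lambda'_l$ is the union of the cosets $\mathbf c/p_l+(\Lambda'_{l-1})^\vee$ over $\mathbf c\in(C^l)^\perp$. Since $(\Lambda'_{l-1})^\vee\subseteq q_{l-1}^{-1}\mathbb Z^N$ and $p_l\nmid q_{l-1}$, each vector in such a coset has squared norm at least $\mathrm{wt}(\mathbf c)/q_l^2$. It follows that
$$\Theta_{\Lambda'_l}(\sigma^2+\sigma_l^2)\le\Theta_{\Lambda'_{l-1}}(\sigma^2)\sum_{\mathbf c\in(C^l)^\perp}x^{\mathrm{wt}(\mathbf c)},\qquad x=e^{-2\pi^2\sigma_l^2/q_l^2}.$$
By Lemma 2, $(C^l)^\perp$ has $I_l$ disjoint information sets. Hölder's inequality over these sets bounds the last sum by $(1+p_lx^{I_l})^{r_l}$.

We allocate the variances as follows.

- For $l\ge2$ with $q_{l-1}<u$, take $\sigma_l^2=q_l^2\ln u/I_l$. By (5), these levels contribute at most $Nu^{-19}$ to $\ln\Theta$.
- For the other $l\ge2$, take $\sigma_l=0$. By (5), they contribute at most $Nu^{-0.9}$.
- If $u\le p^2$, take $\sigma_1^2=3\mu_0\eta^2$. By (11), the first level contributes at most $Nu^{-4}$.
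- If $u\ge p^4$, take $\sigma_1^2=p^2\ln u$. Since $(\Lambda'_1)^\vee\subseteq p^{-1}\mathbb Z^N$, the first level contributes at most $3Nu^{-19}$.

By (5), the variances sum to at most $\eta^2u^{0.3}$. This proves (13).

*Step 3: Enlarging a sparse set.* Gaussian concentration [23] states that a 1-Lipschitz function of $\mathbf z\sim\mathcal N(0,\sigma^2\mathbf I)$ deviates from its median by $t$ or more, on a given side, with probability at most $e^{-t^2/2\sigma^2}$.

Let $\mathcal A$ be a closed $\Lambda'$-periodic set of density at least $e^{-F}$. By averaging, some $\mathbf x$ satisfies $\mathbb P(\mathbf x+\mathbf z\in\mathcal A)\ge e^{-F}$. The distance from $\mathbf x+\mathbf z$ to $\mathcal A$ then has median at most $\sigma\sqrt{2F}$. So it is at most $\sigma(\sqrt{2F}+2)$ with probability at least $3/4$. The neighborhood of $\mathcal A$ of that radius therefore has density at least $3/(4\Theta_{\Lambda'}(\sigma^2))$.

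Start from any such set with $F=4N/\eta$. Enlarge it successively with $\sigma^2=\eta^2u^{0.3}$ for $u=p,p^2,p^4,\dots$, ending with the first $u\ge N^{1.2}$. By (13), the density after scale $u$ is at least $\frac34e^{-2Nu^{-0.9}}$, so the final density exceeds $1/2$. The total radius is at most
$$r_*=\eta\sqrt N\Big(\sqrt8\,p^{-0.1}+2\sum_uu^{-0.15}\Big)+O(\eta N^{0.36})=o(1)\,\eta\sqrt N.$$

Consequently, any two closed periodic sets of density at least $e^{-4N/\eta}$ are within distance $2r_*$ of each other. By (12), the points at distance at least $3r_*$ from $\Lambda'+\mathcal B^n$ have density less than $e^{-4N/\eta}$.

*Step 4: Covering the remaining points.* We adapt the squaring argument of Rogers [24]. Call an integer point *far* if its distance from the current lattice exceeds $R_0\sqrt n+3r_*+\sqrt N/2$. For $\Lambda'$, the unit cube around a far point lies in the exceptional set of Step 3. So the fraction of far points is less than $e^{-4N/\eta}$.

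Whether $\mathbf x$ is far depends only on $\mathbf x\bmod p$ and on its tuple $\mathbf b$ of syndromes at levels $2,\dots,L$. For each $\mathbf b$, let $X_{\mathbf b}\subseteq\mathbb F_p^N$ be the set of far residues, and put $\Phi=\sum_{\mathbf b}|X_{\mathbf b}|p^{-N}$. There are at most $e^{N/\eta}$ tuples $\mathbf b$. By the Chinese remainder theorem, initially $\Phi\le e^{-3N/\eta}$.

Restoring the repetition code adds $k$ generators to the first-level code. Each consists of one column from every $\mathbf G_i$, and these columns play no role in $\Lambda'$. The generators are thus independent and uniform in $\mathbb F_p^N$, given $\Lambda'$.

Adding a generator $\mathbf g$ adds a lattice vector congruent to $\mathbf g$ modulo $p$ and to zero modulo the other primes. It replaces $X_{\mathbf b}$ by a subset of $X_{\mathbf b}\cap(X_{\mathbf b}+\mathbf g)$. The new value of $\Phi$ therefore has expectation at most $\Phi^2$. Except with probability $e^{-N/\eta}$, it is at most $e^{N/\eta}\Phi^2$.

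After $k$ steps, outside a negligible event,
$$\Phi\le\exp(-2^{k+1}N/\eta)<p^{-N}.$$
No far point remains. Hence $r_{\rm cov}(\Lambda)\le R_0\sqrt n+3r_*+\sqrt N$, which proves the proposition. ∎

### D. Simultaneous Goodness

*Proof of Theorem 2.* Part 1 follows from (8), Lemma 5, and Proposition 7 with $\mu_0=\mu^*$.

Stage 1 makes a bounded number of calls to (O3), and its inner searches have constant size. By (5), the other stages use $O(N^2)$ operations in total. This proves part 2.

If (Z1) fails, some set $U$ of more than $\rho_jn$ blocks has energy above $m|U|\eta^2\tau_j$. By (1) and (4), this has probability at most $p2^ne^{-NE}$. Condition (Z3) fails with probability at most $e^{-NE_{sp}(2\mu^*)}\le e^{-NE}$. Lemma 4 gives $\alpha E_P(\mu^*(E/\alpha))\ge E$. So Proposition 6 with $c=1$ bounds the failure probability of (Z2) by $e^{-N(E-o(1))}$.

Finally, (4) gives $\rho_j\tau_j\ge8E/e$, and hence
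$$\|\mathbf z\|^2\le(8E/e)N\eta^2\quad\text{implies (Z1) and (Z3)}.\tag{14}$$
Since $8/e>2$, the first claim of Proposition 6 completes part 3. ∎

*Proof of Theorem 1.* Take $E=4$. Then $\mu^*(E/\alpha)=32/\alpha$ and $r_{\rm eff}^2=(32+o(1))N\eta^2$. By Theorem 2, the fast decoder corrects all noise with $\|\mathbf z\|^2\le(8-o(1))N\eta^2$. This is the radius $(\frac12-o(1))r_{\rm eff}$, and it is also a lower bound on $r_{\rm pack}$. Theorem 2 gives the covering bound as well.

Fix $\mu>1$ and let $c=32/\mu$, so that the VNR at variance $c\eta^2$ is $\mu+o(1)$. The exponent in Proposition 6 is
$$\inf_{0<\alpha\le1}\alpha E_P(\mu/\alpha)=E_P(\mu),$$
because $E_P(s)/s$ is nondecreasing. Condition (Z3) fails with exponent at least $E_{sp}(2\mu)\ge E_P(\mu)$. This gives part 2.

For $\mu>e$, (1) and (14) show that (Z1) fails with exponent at least $E_{sp}(\mu/e)$. As in Lemma 4, $E_{sp}(\mu/e)\ge\mu/8$ for $\mu\ge28.4$. This gives part 4.

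To form one sequence, choose its $t$th member as follows. Take $p$ so large that all the $o(1)$ terms are below $1/t$ for the first $t$ rationals $\mu>1$ in a fixed enumeration. Then take $N$ so large that the finitely many required events hold together, that $p\le\frac12\ln N$, and that the constant in $O(N^2\log N)$ is at most $\ln N$. Star-shapedness and continuity of the exponents extend the bounds to all real $\mu$. ∎

## Appendix B: Proofs for the Component Codes

### A. Proof of Lemma 2

We use an expander code with a flipping decoder, following [19]. Let $D=6400$. Each column picks $D$ rows independently and uniformly and has ones in those rows.

Consider $w\le3\delta N$ columns and put $x=w/N$. Each of their $wD$ picks repeats an earlier one with conditional probability at most $wD/r\le3Dx^{0.01}$. The probability that some $w$ columns have at least $wD/16$ repeats is at most
$$\left[(e/x)(48eDx^{0.01})^{400}\right]^w\le x^{2w}$$
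when $\delta_0$ is small. The sum over $w$ is $O(N^{-2})$. Outside this event, every such set of columns picks at least $7wD/8$ rows exactly once.

Choose $\lfloor N/r\rfloor$ disjoint square submatrices. In each, add $0$ or $1$ to the diagonal entries in turn so that every leading principal minor is nonzero. This is possible because each minor is affine in its last diagonal entry, with slope equal to the preceding minor. The resulting matrix $\mathbf H$ differs from the original in at most one entry per column.

Let $\mathbf e\ne\mathbf 0$ have weight $w\le3\delta N$. At least $(7D/8-1)w$ rows of $\mathbf H$ meet its support in exactly one position, so
$$\mathrm{wt}(\mathbf H\mathbf e)\ge(7D/8-1)w.$$
Some position accounts for at least $7D/8-1$ of these rows. Its column has weight at most $D+1$, so correcting that position lowers the syndrome weight.

The decoder makes single-coordinate changes that lower the syndrome weight for as long as possible. This takes at most $r$ steps of $O(pN)$ operations each. If it starts with at most $\delta N$ errors, the syndrome weight never exceeds $(D+1)\delta N$.

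Each step changes the error weight by at most $1\le\delta N$. By induction and the displayed bound, the error weight stays at most $2\delta N$. The decoder can therefore stop only at $\mathbf e=\mathbf 0$. ∎

### B. Proof of Lemma 3

The code is that of Alon, Edmonds, and Luby [20]. The decoder follows the strategy of Srivastava and Tulsiani [21], with a deterministic spectral step in place of their randomized regularity decomposition. The rank bound below is the local-to-global correlation argument of [25]; see also [26].

*Parameters.* Let $\xi=\zeta/7$ and $\ell'=p^{\lceil\ell/\xi\rceil}$. Choose an integer $a$ with $p^{a\xi}\ge4\ell$, and $\delta\le\delta_0$ with $2\delta^{0.99}\le\xi$. Let $\theta=\xi\sqrt{\delta/\ell'}/(6\ell)$. Choose a large even $d$ with $\lambda=2/\sqrt d\le\theta^2/2$, and put $k=ad$.

For all large $n$, one can construct in polynomial time a $d$-regular graph on $n$ vertices whose nontrivial eigenvalues have absolute value at most $2\sqrt d$ [27]. Take its bipartite double cover. Its biadjacency matrix, divided by $d$, is a matrix $\mathbf A$ with second singular value at most $\lambda$.

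By Chebyshev's inequality, for any set $S$ of right vertices, all but $\lambda^2n/\xi^2\le\delta n/2$ left vertices $u$ satisfy
$$(\mathbf A\mathbf 1_S)_u\ge|S|/n-\xi.\tag{15}$$

*Local code.* Take a random linear map from $\mathbb F_p^g$ to $(\mathbb F_p^a)^d$, where $g=\lfloor(1-\rho-5\xi)k\rfloor$. The expected number of nonzero messages whose image has weight at most $(\rho+4\xi)d$ is at most $2^dp^{-\xi k}\le2^{-d}$.

There are at most $p^{\ell k}$ choices of $d$ lists of $\ell$ symbols. For each, at most $(2\ell)^dp^{(\rho+\xi)k}\le p^{(\rho+2\xi)k}$ words miss no more than $(\rho+\xi)d$ of the lists. By Lemma 1, more than $\ell'$ codewords do so with probability at most $p^{-3\ell k}$.

Hence some map has both the distance property and the list property. It can be found by a search of constant size.

*Global code.* Take $g$ codewords of the length-$n$ code of Lemma 2 with parameter $\delta$. They place a vector of $\mathbb F_p^g$ at each left vertex. The local code spreads this vector over the $d$ incident edges. Each right vertex collects its edges into one symbol of $\mathbb F_p^k$. The rate is at least $(1-\xi)(1-\rho-6\xi)$, which gives (O1).

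Let $S$ be the zero set of a nonzero codeword. More than $\delta n$ left vertices are nonzero, and each has $(\mathbf A\mathbf 1_S)_u\le1-\rho-4\xi$. By (15), $|S|\le(1-\rho-3\xi)n$, which gives (O2).

*A rank bound.* Suppose that $0\le\mathbf M\le\mathbf A$ entrywise and that $\mathbf M$ has $t$ singular values above $\theta$. Let $\mathbf x_u,\mathbf y_v\in\mathbb R^t$ be the rows of the corresponding matrices of singular vectors. Put $\mathbf X_u=\mathbf x_u\mathbf x_u^T/\|\mathbf x_u\|$, taken as zero if $\mathbf x_u=\mathbf 0$, and define $\mathbf Y_v$ likewise.

Since $\sum_u\mathbf x_u\mathbf x_u^T=\mathbf I$, the inequality of arithmetic and geometric means gives
$$\Big\|\sum_u\mathbf X_u\Big\|_F^2\le\sum_{u:\,\mathbf x_u\ne\mathbf 0}\ \sum_{u'}\frac{\langle\mathbf x_u,\mathbf x_{u'}\rangle^2}{\|\mathbf x_u\|^2}\le n,$$
and the same holds for the $\mathbf Y_v$. Also $\theta t\le\sum_{u,v}A_{uv}|\langle\mathbf x_u,\mathbf y_v\rangle|$. By Cauchy–Schwarz and the spectral bound on $\mathbf A$,
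$$\theta^2t^2\le\Big(\sum_{u,v}A_{uv}\|\mathbf x_u\|\|\mathbf y_v\|\Big)\Big(\sum_{u,v}A_{uv}\langle\mathbf X_u,\mathbf Y_v\rangle\Big)\le t(1+\lambda t).$$
Thus $t\le t_0=\lfloor2/\theta^2\rfloor$.

*Approximating the range of $\mathbf M$.* Let $b=\lceil\log_2n\rceil$. As $\mathbf M$ is sparse, $\mathbf Q=(\mathbf M\mathbf M^T)^b\mathbf M$ can be computed in $O(n^2\log n)$ operations. Run $t_0+1$ steps of Gram–Schmidt on its columns, always choosing the largest residual and stopping early if it vanishes. Let $\mathcal W$ be the span of the first $t_0$ choices, or of all choices if there are fewer.

The triangular factor is the diagonal matrix of residual norms times a unit triangular matrix with entries bounded by one. The $(t_0+1)$st singular value of $\mathbf Q$ is at most $\theta^{2b+1}$. Hence the last residual is $O(\theta^{2b+1})$, and so is the distance of every column from $\mathcal W$.

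For a unit vector $\mathbf y\perp\mathcal W$, Jensen's inequality gives
$$\|\mathbf M^T\mathbf y\|^{2b+1}\le\|\mathbf Q^T\mathbf y\|=O(\sqrt n\,\theta^{2b+1}).$$
So $\|\mathbf M^T\mathbf y\|\le2\theta$ for large $n$. Take a $\theta\sqrt n$-net of the ball of radius $\sqrt n$ in $\mathcal W$. It has constant size and contains a point within $3\theta\sqrt n$ of $\mathbf M\mathbf 1_S$ for every set $S$.

*List recovery.* The sets $S_v$ induce lists on the edges. At each left vertex, find the at most $\ell'$ local codewords that miss no more than $(\rho+\xi)d$ of these lists. Let $\mathbf M_{ij}$ be the part of $\mathbf A$ formed by the edges $uv$ on which the $i$th candidate at $u$ agrees with the $j$th element of $S_v$.

Let $\mathbf w$ be a codeword as in (O3). Let $T_j$ be the set of right vertices $v$ where $w_v$ is the $j$th element of $S_v$, and define the scores
$$\mathbf f_i=\sum_j\mathbf M_{ij}\mathbf 1_{T_j}.$$
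Apply (15) to $\bigcup_jT_j$. At all but $\delta n/2$ left vertices, the true local codeword is a candidate and has score at least $1-\rho-\xi$. By the distance of the local code, every other candidate has score at most $1-\rho-4\xi$.

Enumerate one net point for each $\mathbf M_{ij}$. There are $O(1)$ combinations, and one of them approximates every $\mathbf f_i$ within $3\ell\theta\sqrt n$. For that combination, at most $9\ell'\ell^2\theta^2n/\xi^2\le\delta n/2$ vertices have some score wrong by $\xi$ or more.

Choosing the candidate with the largest approximate score is therefore correct at all but $\delta n$ left vertices. The decoder of Lemma 2 then recovers $\mathbf w$. Running every combination and discarding the outputs that fail the condition in (O3) takes $O(n^2\log n)$ operations. ∎

## References

[1] Y.-C. Huang, K. R. Narayanan, and N. E. Tunali, "Multistage compute-and-forward with multilevel lattice codes based on product constructions," arXiv:1401.2228, 2014.

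[2] Y.-C. Huang and K. R. Narayanan, "Construction $\pi_A$ and $\pi_D$ lattices: Construction, goodness, and decoding algorithms," *IEEE Trans. Inf. Theory*, 2017.

[3] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, 2011.

[4] U. Erez, S. Litsyn, and R. Zamir, "Lattices which are good for (almost) everything," *IEEE Trans. Inf. Theory*, 2005.

[5] G. Poltyrev, "On coding without restrictions for the AWGN channel," *IEEE Trans. Inf. Theory*, 1994.

[6] U. Erez and R. Zamir, "Achieving $\frac12\log(1+\mathrm{SNR})$ on the AWGN channel with lattice encoding and decoding," *IEEE Trans. Inf. Theory*, 2004.

[7] L. Liu, Y. Yan, C. Ling, and X. Wu, "Construction of capacity-achieving lattice codes: Polar lattices," *IEEE Trans. Commun.*, 2019.

[8] L. Liu, R. Yuan, S. Lyu, C. Ling, and B. Bai, "Construction of simultaneously good polar codes and polar lattices," arXiv:2501.11931, 2025.

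[9] S. Vatedka and N. Kashyap, "Improving the performance of nested lattice codes using concatenation," arXiv:1603.08236, 2016.

[10] L. Ducas and C. Pierrot, "Polynomial time bounded distance decoding near Minkowski's bound in discrete logarithm lattices," *Des. Codes Cryptogr.*, 2019.

[11] E. Mook and C. Peikert, "Lattice (list) decoding near Minkowski's inequality," *IEEE Trans. Inf. Theory*, 2022.

[12] E. Kirshanova and E. Malygina, "Construction-D lattice from Garcia–Stichtenoth tower code," *Des. Codes Cryptogr.*; IACR ePrint 2023/1730.

[13] E. L. Blokh and V. V. Zyablov, "Coding of generalized concatenated codes," *Probl. Inf. Transm.*, 1974.

[14] V. Guruswami and A. Rudra, "Better binary list decodable codes via multilevel concatenation," *IEEE Trans. Inf. Theory*, 2009.

[15] C. Thommesen, "The existence of binary linear concatenated codes with Reed–Solomon outer codes which asymptotically meet the Gilbert–Varshamov bound," *IEEE Trans. Inf. Theory*, 1983.

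[16] C. Thommesen, "Error-correcting capabilities of concatenated codes with MDS outer codes on memoryless channels with maximum-likelihood decoding," *IEEE Trans. Inf. Theory*, 1987.

[17] V. Guruswami and P. Indyk, "Efficiently decodable codes meeting Gilbert–Varshamov bound for low rates," *Proc. SODA*, 2004.

[18] V. V. Zyablov and M. S. Pinsker, "List concatenated decoding," *Probl. Inf. Transm.*, 1981.

[19] M. Sipser and D. A. Spielman, "Expander codes," *IEEE Trans. Inf. Theory*, 1996.

[20] N. Alon, J. Edmonds, and M. Luby, "Linear time erasure codes with nearly optimal recovery," *Proc. FOCS*, 1995.

[21] S. Srivastava and M. Tulsiani, "List decoding expander-based codes up to capacity in near-linear time," arXiv:2504.20333, 2025.

[22] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.

[23] M. Ledoux, *The Concentration of Measure Phenomenon*. AMS, 2001.

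[24] C. A. Rogers, "Lattice coverings of space," *Mathematika*, 1959.

[25] B. Barak, P. Raghavendra, and D. Steurer, "Rounding semidefinite programming hierarchies via global correlation," *Proc. FOCS*, 2011.

[26] J.-T. Hsieh, "Coloring 3-colorable graphs with low threshold rank," preprint, 2025.

[27] N. Alon, "Explicit expanders of every degree and size," *Combinatorica*, 2021.
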